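\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\EE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[The first nonvanishing Milnor invariant]
{An explicit bound for the first nonvanishing Milnor invariant, with applications to lower central series}
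\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a link with $c$ crossings has a nonzero Milnor invariant, then it has one of
length at most $2^{2^{O(c)}}$. Similarly, if the lower central quotients of a group with a
presentation of length $\ell$ have the same ranks as those of a free group up to degree
$2^{2^{O(\ell)}}$, then they do so in all degrees. The simultaneous vanishing of all Milnor
invariants was recently shown to be decidable by Ionin, Ivanov, Kuzminskiy and Mikhailov. Our proof
is independent of theirs and yields an algorithm of elementary complexity. It rests on two
estimates for the Newton polytope of a twisted Alexander polynomial in characteristic $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Nilpotent quotients are among the few features of a finitely presented group that can be computed
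from a presentation. For a group $G$, set $\gamma_1G\coloneqq G$ and
$\gamma_{j+1}G\coloneqq[G,\gamma_jG]$. When $G$ is the group of a link in $S^3$, Milnor \cite{Mi57}
extracted from the quotients $G/\gamma_jG$ a family of numerical invariants
$\bar\mu(i_1\cdots i_j)$, indexed by sequences of components, with repetitions allowed. The integer
$j$ is the \emph{length} of the invariant. Those of length two are the linking numbers, and the
longer ones have the following meaning.

\begin{known}[Milnor]\label{thm:A}
All Milnor invariants of length at most $j$ of a link with group $G$ vanish if and only if
$G/\gamma_{j+1}G$ is the free nilpotent group of class $j$ on a set of meridians, one for each
component.
\end{known}

Milnor invariants are concordance invariants \cite{St65,Ca75}, and they can be expressed as Massey
products \cite{Po80}. Each of them can be computed from a diagram, and the size of an invariant of
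given length can be estimated in terms of the crossing number (see \cite{KM19}). Much less is known
about the length at which the first nonzero invariant occurs. Links with small diagrams may have
long runs of vanishing invariants, and it is not clear how long a run must be before one can
conclude that all invariants vanish. A qualitative answer was obtained very recently
\cite[Theorem~F]{IIKM}.

\begin{known}[Ionin, Ivanov, Kuzminskiy and Mikhailov]\label{thm:B}
All Milnor invariants of a link vanish if and only if it is concordant to a sublink of a homology
boundary link. This condition is decidable from a diagram.
\end{known}

Since there are finitely many diagrams with $c$ crossings, up to split unknots, the length of the
first nonzero invariant is therefore bounded by some computable function of $c$. The problem
addressed in this paper is to find an explicit bound. As far as we know, none was available. We
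obtain the following one.

\begin{theorem}\label{thm:links}
There is an absolute constant $C$ with the following property. If a link has a diagram with $c$
crossings, and if its Milnor invariants of length at most $2^{2^{Cc}}$ vanish, then all its Milnor
invariants vanish.
\end{theorem}

\subsection{Statement of our main result}

Theorem~\ref{thm:links} follows from a statement about equations in free pro-$p$ groups. Let $p$ be
a prime. We say that a presentation
\[
\Gamma=\langle x_1,\ldots,x_g,\ y_1,\ldots,y_n \mid R_1,\ldots,R_n\rangle
\]
is \emph{$p$-regular} if the $n\times n$ matrix of exponent sums of the $y_j$ in the $R_i$ is
invertible modulo $p$. In that case the $x_a$ and the $R_i$ form a basis of the free pro-$p$ group
on all the generators. Hence the pro-$p$ completion of $\Gamma$ is the free pro-$p$ group $F$ on
$x_1,\ldots,x_g$. We let $\gamma_jF$ and $F^{(k)}$ denote the closed lower central and derived
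series of $F$, with $F^{(0)}=F$.

The images of the $y_j$ in $F$ are defined implicitly, and need not be finite words in the $x_a$.
Our main result says that a short word in the $x_a$ and the $y_j$ cannot lie very deep in $F$
without being trivial. Below, $\kappa$ is an absolute positive integer, introduced in
Section~\ref{ssec:lattice}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be given by a $p$-regular presentation, and let $r$ be a word in its generators whose
image in $F$ is nontrivial. Set
\[
\ell\coloneqq g+n+|r|+\sum_{i=1}^n|R_i|,\qquad B\coloneqq\kappa\, p\,\ell\,4^{\ell},\qquad
D\coloneqq16\,\ell^2B^2 .
\]
Then:
\begin{enumerate}
\item[(i)] $r\notin F^{(D+1)}$;
\item[(ii)] $r\notin\gamma_NF$, where $N\coloneqq(5B\ell^{3D+2})^{D+1}$. More precisely, the
Magnus expansion of $r-1$, with coefficients in $\Zp$, has a nonzero term of degree less than $N$.
\end{enumerate}
In particular, $\log N=O(p^42^{9\ell})$.
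\end{theorem}

\begin{remark}
Any bound in (ii) must be at least exponential in $\ell$. Indeed, take $w_0=x_1$, $w_1=x_2$, and
further generators defined by $w_{i+1}=[w_i,w_{i-1}]$. The depth of $w_i$ in the lower central
series is a Fibonacci number. We do not know whether a simply exponential bound always holds.
\end{remark}

\subsection{Motivation}

Theorem~\ref{thm:main} applies to the three following problems.

\begin{itemize}
\item[(a)] Bound the length of the first nonzero Milnor invariant of a link in terms of its
crossing number.
\item[(b)] Given a finite presentation of a group $G$, bound the first degree in which the rank of
$\gamma_jG/\gamma_{j+1}G$ differs from its value for a free group.
\item[(c)] Decide, within an explicit time bound, whether all Milnor invariants of a link vanish,
and whether the Malcev completion or the pro-$p$ completion of a finitely presented group is free.
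\end{itemize}

We obtain doubly exponential bounds for (a) and (b), and algorithms running in triply exponential
time for (c).

\subsection{Comparison with previous methods}

Two lines of work are close to ours.

\medskip

(1) Theorem~\ref{thm:B} is derived in \cite{IIKM} from a structure theorem: finitely generated
subgroups of the pronilpotent completion of a free group are virtually free-by-cyclic, and hence
finitely presented. Tursunbaev and Ignatev \cite{TI} also proved this for finitely generated
parafree groups. Finite presentability provides a finite certificate for the vanishing of all
Milnor invariants, for which one can search. The subgroup of finite index in these proofs comes
from a residual argument, which does not estimate its index in terms of a presentation. As in
\cite{TI}, we work with a square system of relators whose Fox matrix is invertible, and with
characters of subgroups of $p$-power index. We do not use the structure theorem.

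\medskip

(2) The homology of large finite covers can be studied through its size relative to the degree of
the cover. We borrow two ideas from this subject. The first is L\"uck's observation \cite{Lu94}
that the determinants attached to a cover are at most exponential in its degree. The second is the
monotonicity and convergence of normalized ranks modulo $p$ in towers of $p$-covers
\cite{Ha79,BLLS}.

\medskip

Our proof of (i) goes as follows. Suppose that $r\in F^{(d)}\setminus F^{(d+1)}$. For each of the
$d$ derived layers above $r$, we choose a finite cover and a random integral cocycle on it, of mean
square at most $B^2$ per sheet. We then form a twisted Alexander polynomial involving all these
covers. As for McMullen's Alexander norm \cite{Mc02}, we measure its Newton polytope in the
direction of the sum of the cocycles. In characteristic $p$, each layer forces the polynomial to
vanish to high order, and so adds a fixed amount to the normalized size of the polytope. This size
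is thus at least $d/4$. On the other hand, a sum of $d$ independent centered cocycles has size
about $\sqrt d$, which gives the upper bound $\ell B\sqrt d$. The degrees of the covers, over which
we have no control, cancel out. Part (ii) follows from (i) by an induction on the derived length,
based on the McMillan degree of rational matrices.

\subsection{Organization of the paper}

Section~\ref{sec:cocycles} constructs the cocycles and the associated representations. The two
parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:derived} and~\ref{sec:central}.
Problem~(a) is treated in Section~\ref{sec:links}, and Problems~(b) and~(c) in
Section~\ref{sec:groups}.

\section{Short cocycles on finite covers}\label{sec:cocycles}

Until the end of Section~\ref{sec:central}, we keep the notation of Theorem~\ref{thm:main}, and we
let $S$ denote the set of the $g+n$ generators. Note that $g\geq1$, since $r\neq1$ in $F$.

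\subsection{Free solvable quotients}

Set
\[
F_k\coloneqq F/F^{(k)},\qquad A_k\coloneqq F^{(k)}/F^{(k+1)},\qquad
\Lambda_k\coloneqq\Fp[[F_k]] .
\]
We write $\bar\gamma$ for the image in $F_k$ of $\gamma\in F_{k+1}$. Elements of completed group
algebras are viewed as measures: $\int f(\gamma)\,d\varphi$ is the value at $\varphi$ of the
continuous linear extension of $f$.

The Fox derivatives $\partial_a$ on $\Zp[[F]]$ are defined by
$\varphi=\varepsilon(\varphi)+\sum_a(\partial_a\varphi)(x_a-1)$, where $\varepsilon$ is the
augmentation. They satisfy
$\partial_a(\varphi\psi)=(\partial_a\varphi)\varepsilon(\psi)+\varphi\,\partial_a\psi$. We recall
the exact sequence \cite[Section~5.6]{NSW}
\begin{equation}\label{eq:magnus}
0\longrightarrow A_k\xrightarrow{\ (\partial_a)_a\ }\Zp[[F_k]]^g
\xrightarrow{\ v\,\mapsto\,\sum v_a(x_a-1)\ }\Zp[[F_k]]\longrightarrow\Zp\longrightarrow0 .
\end{equation}
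In particular, $\partial_a$ induces a map $F_{k+1}\to\Zp[[F_k]]$. All terms of \eqref{eq:magnus}
are torsion-free, so it remains exact modulo $p$. We call $v\in\Lambda_k^g$ a \emph{cycle} if
$\sum_av_a(x_a-1)=0$. A cycle of $\Lambda_{k+1}^g$ is the vector of derivatives of an element of
$F^{(k+1)}$, so its image in $\Lambda_k^g$ is zero.

For a word $w$ in $S$, we write $\partial w/\partial s\in\ZZ[\Gamma]$ for its formal Fox
derivatives. Taken together, they consist of $|w|$ signed prefixes of $w$. The chain rule reads
\begin{equation}\label{eq:chain}
\partial_aw=\frac{\partial w}{\partial x_a}
+\sum_{j=1}^n\frac{\partial w}{\partial y_j}\,\partial_ay_j \qquad\text{in }\Zp[[F]] .
\end{equation}
The matrix $J\coloneqq(\partial R_i/\partial y_j)$ is invertible over the local ring $\Zp[[F]]$,
because the presentation is $p$-regular.

Let $\fL$ be the free Lie algebra over $\Qp$ on $X_1,\ldots,X_g$, graded by degree, and let $U_k$
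be the completed enveloping algebra of $\fL/\fL^{(k)}$. We write $\ord$ for the least degree of a
nonzero term. The substitution $x_a\mapsto\exp X_a$ defines a homomorphism $\Zp[[F_k]]\to U_k$,
each coefficient of which is continuous. The same formula as above defines $\partial_a$ on
$\Qp\langle\langle X_1,\ldots,X_g\rangle\rangle$. It maps the square of an ideal contained in
$\ker\varepsilon$ into that ideal, and thus induces $\partial_a\colon U_{k+1}\to U_k$.

\begin{lemma}\label{lem:inject}
For all $k\geq0$ and $j\geq1$, the map $\Zp[[F_k^j]]\to U_k^{\hat\otimes j}$ is injective. The
group $F_k$ is an inverse limit of torsion-free nilpotent pro-$p$ groups.
\end{lemma}

\begin{proof}
Assume that $F_k\to U_k$ is injective, which is true for $k=0$. The images of $F_k$ in the
truncations of $U_k$ are torsion-free and nilpotent, whence the second assertion. The elements of
$F_k^j$ are grouplike, so their coefficients span an algebra of continuous functions on $F_k^j$.
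This algebra contains the constants and separates points. By the $p$-adic Stone--Weierstrass
theorem \cite{Ka50} it is dense, whence the first assertion.

Now let $\gamma\in F_{k+1}$ have image $1$ in $U_{k+1}$. Then $\gamma\in A_k$, and every
$\partial_a\gamma$ vanishes in $U_k$, hence in $\Zp[[F_k]]$. By \eqref{eq:magnus} we get
$\gamma=1$, which completes the induction.
\end{proof}

For a finite quotient $Q$ of $F_k$, let $\reg_Q$ be the action on functions on $Q$ given by
$(\gamma f)(\omega)=f(\gamma^{-1}\omega)$. For $\psi\in\Lambda_k$, let $\rk_Q\psi$ be the rank of
$\reg_Q(\psi)$ divided by $|Q|$. Every representation of a finite $p$-group over $\Fp$ is
unitriangular. Consequently, $\reg_{Q'}\otimes\reg_Q$ is an iterated extension of copies of
$\reg_Q$ for any $Q'$, and so is $\reg_{Q'}$ when $Q'$ maps onto $Q$. The normalized rank of $\psi$
on either representation is at least $\rk_Q\psi$.

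The next lemma is a special case of a result of Harris \cite{Ha79,BLLS}. We include its short
proof.

\begin{lemma}\label{lem:rank}
If $\psi\in\Lambda_k$ is nonzero, then $\rk_Q\psi>1/2$ for some finite quotient $Q$ of $F_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inject}, it suffices to prove that $\sup_Q\rk_Q\psi=1$ for every nonzero
$\psi\in\Fp[[G]]$, where $G$ is a finitely generated torsion-free nilpotent pro-$p$ group. We argue
by induction on the dimension of $G$, the case $G=1$ being clear. Choose a central element $c\neq1$
such that $G'\coloneqq G/\overline{\langle c\rangle}$ is torsion-free. Write $\psi=(c-1)^i\psi'$,
where $\psi'$ has nonzero image in $\Fp[[G']]$. For $Q$ large, $\rk_Q\psi'$ is close to $1$ by
induction and monotonicity. Moreover $\rk_Q(c-1)^i\geq1-i/e$, where $e$ is the order of $c$ in $Q$,
and $e$ is unbounded.
\end{proof}

\subsection{A lattice of cocycles}\label{ssec:lattice}

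We need two facts about Euclidean lattices. A lattice is \emph{stable} if it has determinant $1$
and all its sublattices have determinant at least $1$.

First, every lattice has a canonical filtration $0=L_0\subset L_1\subset\cdots\subset L_e$ by
primitive sublattices, such that $L_i/L_{i-1}$ is a stable lattice dilated by a factor $d_i$, with
$d_1<\cdots<d_e$ (see \cite{Gr84} and \cite[Section~2]{RS24}). This filtration is preserved by all
isometries of the lattice.

Second, there is an absolute positive integer $\kappa$ such that every stable lattice of rank $R$
has covering radius at most $\kappa\sqrt R$. Indeed, Regev and Stephens-Davidowitz
\cite[Section~6]{RS24} bound this radius by a constant times $\sqrt R$ times the supremum of the
isotropic constants of symmetric convex bodies. That supremum is finite, by the solution of
Bourgain's slicing problem due to Klartag and Lehec \cite{KL25}.

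Let $Q$ be a finite quotient of $F_k$, of order $q$. Let $Z$ be the group of cocycles
$\chi\colon\Gamma\to\ZZ^Q$, that is, of maps satisfying
$\chi(\gamma\gamma')=\chi(\gamma)+\gamma\chi(\gamma')$. We give it the norm
\[
\|\chi\|^2\coloneqq\sum_{s\in S}\sum_{\omega\in Q}\chi(s)(\omega)^2 .
\]
Since $\Zp^Q\rtimes Q$ is a pro-$p$ group of derived length at most $k+1$, every $\chi\in Z$
extends to a continuous cocycle $F_{k+1}\to\Zp^Q$, and
\begin{equation}\label{eq:cocycle}
\chi(\gamma)=\sum_a(\partial_a\gamma)\,\chi(x_a).
\end{equation}
The lattice $Z$ is the kernel in $\ZZ^{S\times Q}$ of the integer matrix
$\big(\reg_Q(\partial R_i/\partial s)\big)_{i,s}$. The block $\reg_Q(J)$ is invertible modulo $p$,
so evaluation at the $x_a$ identifies $Z/pZ$ with $(\Fp^Q)^g$. Finally, each $h\in Q$ acts on $Z$
by the isometry $\chi^h(\gamma)(\omega)\coloneqq\chi(\gamma)(\omega h)$.

\begin{proposition}\label{prop:lattice}
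There is a $Q$-invariant primitive sublattice $L\subset Z$, of corank at most $q/2$, such that
every class in $L/pL$ has a representative $\chi$ with $\|\chi\|^2\leq B^2q$.
\end{proposition}

\begin{proof}
The $q$ rows of the above matrix attached to $R_i$ have Euclidean norm at most
$|R_i|\leq2^{|R_i|}$. The determinant of the kernel of an integer matrix with independent rows is
at most that of the lattice spanned by the rows. Hadamard's inequality thus gives
$\det Z\leq2^{\ell q}$.

Consider the canonical filtration of $Z$. All the $d_i$ are at least $1$, because
$Z\subset\ZZ^{S\times Q}$. Let $L$ be the largest term of the filtration involving only factors
$d_i\leq4^\ell$. If $L$ has corank $c$, then $4^{\ell c}\leq\det Z$, so $c\leq q/2$. The square of
the covering radius is subadditive along a filtration, so the covering radius of $L$ is at most
$\kappa4^\ell\sqrt{gq}$. That of $pL$ is therefore at most $B\sqrt q$.
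\end{proof}

We fix such an $L$ for each $Q$. By a \emph{random short cocycle} we mean the following: choose a
class of $L/pL$ uniformly, take a fixed representative as in Proposition~\ref{prop:lattice}, and
multiply it by an independent uniform sign. Its distribution is symmetric, and its class modulo $p$
is uniform.

\subsection{Monomial representations}

As $Q$ is a $p$-group, $L$ has a basis $\chi_1,\ldots,\chi_R$ such that, for all $h\in Q$,
\begin{equation}\label{eq:flag}
\chi_i^h\in\chi_i+\sum_{j<i}\ZZ\chi_j+pL .
\end{equation}
Let $t=(t_1,\ldots,t_R)$ be indeterminates. Set $z_i\coloneqq1+t_i$ and
$z^{\gamma,\omega}\coloneqq\prod_iz_i^{\chi_i(\gamma)(\omega)}$. We define a continuous
representation $\rho_Q\colon F_{k+1}\to\GL_q(\Zp[[t]])$ by
\[
\rho_Q(\gamma)_{\omega,\omega'}\coloneqq
\begin{cases}z^{\gamma,\omega}&\text{if }\omega=\gamma\omega',\\0&\text{otherwise.}\end{cases}
\]
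It specializes to $\reg_Q$ at $t=0$. For $\gamma\in\Gamma$, its nonzero entries are Laurent
monomials in the $z_i$. We use the same notation for its reduction modulo $p$.

We order the monomials in $t$ by a monomial order that refines the total degree and satisfies
$t_1<\cdots<t_R$. The \emph{first term} of a power series is the one with the least monomial. For
$\psi\in\Lambda_{k+1}$ and $\omega\in Q$, set
\[
\theta_\omega(\psi)\coloneqq\int z^{\gamma,\omega}\,\bar\gamma\;d\psi\ \in\Lambda_k[[t]],
\]
and let $\theta\coloneqq\theta_1$, where $1$ is the identity of $Q$.

\begin{lemma}\label{lem:first}
Suppose that $\theta(\psi)=\psi't^\alpha+(\text{later terms})$, where $\psi'\in\Lambda_k$ may be
zero. Let $\pi$ be a continuous homomorphism from $F_k$ to the units of a profinite $\Fp$-algebra.
Then
\[
(\rho_Q\otimes\pi)(\psi)=(\reg_Q\otimes\pi)(\psi')\,t^\alpha+(\text{later terms}).
\]
\end{lemma}

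\begin{proof}
Write $\chi_i^\omega=\sum_jc_{ij}\chi_j$. Then $\theta_\omega(\psi)$ is obtained from
$\theta(\psi)$ by the substitution $z_j\mapsto\prod_iz_i^{c_{ij}}$. By \eqref{eq:flag}, this
substitution maps $t_j$ to $t_j$ plus later terms. Hence
$\theta_\omega(\psi)=\psi't^\alpha+(\text{later terms})$ for every $\omega$. The
$(\omega,\omega')$ block of $(\rho_Q\otimes\pi)(\psi)$ is obtained by restricting the coefficients
of $\theta_\omega(\psi)$ to the set $\{\bar\gamma:\omega=\bar\gamma\omega'\}$ and applying $\pi$.
The same operation applied to $\psi'$ gives the corresponding block of
$(\reg_Q\otimes\pi)(\psi')$.
\end{proof}

Although we have discarded part of $Z$, the remaining cocycles detect every element of
$\Lambda_{k+1}$.

\begin{proposition}\label{prop:detect}
If $\psi\in\Lambda_{k+1}$ is nonzero, there is a finite quotient $Q$ of $F_k$ for which
$\theta(\psi)\neq0$.
\end{proposition}

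\begin{proof}
Choose a continuous section $\sigma\colon F_k\to F_{k+1}$, and write
$\gamma=u(\gamma)\sigma(\bar\gamma)$ with $u(\gamma)\in A_k$. For a finite tuple $\lambda$ of
continuous homomorphisms $A_k\to\Zp$, set
\[
\vartheta_\lambda\coloneqq\int\prod_i(1+t_i)^{\lambda_i(u(\gamma))}\,\bar\gamma\;d\psi .
\]
This is the image of the measure $\psi$ under $\gamma\mapsto(\lambda(u(\gamma)),\bar\gamma)$. The
group $A_k$ is torsion-free, hence a product of copies of $\Zp$, so some $\vartheta_\lambda$ is
nonzero. Choose $\lambda$ such that its order $M$ in $t$ is as small as possible. If
$\lambda'=\lambda+p\lambda''$, then
\[
\vartheta_{\lambda'}(t)=\vartheta_{(\lambda,\lambda'')}(t,t^p)
\qquad\text{and}\qquad
\vartheta_{\lambda}(t)=\vartheta_{(\lambda,\lambda'')}(t,0).
\]
Since $\vartheta_{(\lambda,\lambda'')}$ has order at least $M$, these two series agree in degree
$M$. Thus $\vartheta_{\lambda'}\neq0$ whenever $\lambda'\equiv\lambda\bmod p$.

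Let $K\subset A_k$ be the compact set where some $\lambda_i$ is nonzero modulo $p$. For $u\in K$,
the sequence \eqref{eq:magnus} shows that some $\partial_au$ is nonzero in $\Lambda_k$. By
Lemma~\ref{lem:rank}, $\rk_Q\partial_au>1/2$ for some $Q$. This inequality persists for nearby $u$
and for larger $Q$, so a single $Q$ serves for all $u\in K$. The subspace $L/pL$ has codimension at
most $q/2$ in $(\Fp^Q)^g$. By \eqref{eq:cocycle}, for each $u\in K$ there is thus some $\chi\in L$
with $\chi(u)\not\equiv0\bmod p$. Since $L$ is $Q$-invariant, we may even arrange that
$\chi(u)(1)\not\equiv0\bmod p$.

The common kernel of the homomorphisms $u\mapsto\chi(u)(1)\bmod p$, for $\chi\in L$, is therefore
contained in the kernel of each $\lambda_i\bmod p$. So there are $\chi'_i\in L$ such that
$\lambda'_i(u)\coloneqq\chi'_i(u)(1)$ satisfies $\lambda'\equiv\lambda\bmod p$. We have
\[
\chi'_i(\gamma)(1)=\lambda'_i(u(\gamma))+\chi_i'(\sigma(\bar\gamma))(1).
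\]
Hence $\int\prod_i(1+t_i)^{\chi'_i(\gamma)(1)}\bar\gamma\,d\psi$ is the product of the measure
$\vartheta_{\lambda'}$ by an invertible function of $\bar\gamma$, and it is nonzero. It is obtained
from $\theta(\psi)$ by a monomial substitution in the $z_j$, so $\theta(\psi)\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the derived series}\label{sec:derived}

\subsection{Multiplicities and Newton polytopes}

For a nonzero Laurent polynomial $P$, let $h_P$ be the support function of its Newton polytope:
$h_P(c)$ is the maximum of $\langle\beta,c\rangle$ over the monomials $z^\beta$ of $P$. We identify
a cocycle $\chi=\sum c_i\chi_i\in L$ with the vector $c$. The monomial $z^{\gamma,\omega}$ then has
weight $\chi(\gamma)(\omega)$.

\begin{lemma}\label{lem:SZ}
Let $f\in\Fp[t_1,\ldots,t_R]$ be a nonzero form of degree $e$, and let $c$ be uniform in $\Fp^R$.
Then $\EE\deg_Tf(t+Tc)\geq e/2$.
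\end{lemma}

\begin{proof}
By homogeneity, $\deg_Tf(t+Tc)$ equals $e$ minus the multiplicity of $f$ at $c$. The
Schwartz--Zippel lemma with multiplicities \cite{DKSS} states that the average multiplicity over
$\Fp^R$ of a nonzero polynomial of degree $e$ is at most $e/p$.
\end{proof}

\begin{lemma}\label{lem:width}
Let $P$ be a Laurent polynomial over $\Fp$ in $z$ and in further variables $z'$. Assume that its
expansion in $t=z-1$ has order at least $M$, and let $P'(z')$ be a nonzero coefficient of this
expansion. If $c'$ is a fixed real vector and $\chi$ is a random short cocycle, then
\[
\EE\,h_P(\chi,c')\geq h_{P'}(c')+M/4 .
\]
\end{lemma}

\begin{proof}
Let $z'^\beta$ be a monomial of $P'$ with $\langle\beta,c'\rangle=h_{P'}(c')$, and let $f(z)$ be
the coefficient of $z'^\beta$ in $P$. Then $f$ is nonzero, it has order at least $M$ in $t$, and
$h_P(\chi,c')\geq h_{P'}(c')+h_f(\chi)$.

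Let $f_0$ be the lowest homogeneous part of $f$ in $t$, and substitute
$z_i\mapsto(1+t_i)(1+T)^{c_i}$ in $f$, where $c$ is the vector of $\chi$. The result is a power of
$1+T$ times a polynomial in $T$ of degree at most $h_f(\chi)+h_f(-\chi)$. Its lowest homogeneous
part in $(t,T)$ is $f_0(t+Tc)$, and the power of $1+T$ does not affect that part. Hence
$h_f(\chi)+h_f(-\chi)\geq\deg_Tf_0(t+Tc)$. By symmetry and Lemma~\ref{lem:SZ}, we get
$2\,\EE\,h_f(\chi)\geq M/2$.
\end{proof}

\subsection{Proof of Part (i)}

The groups $F^{(k)}$ have trivial intersection, so there is a $d$ with
$r\in F^{(d)}\setminus F^{(d+1)}$. We must show that $d\leq D$. By \eqref{eq:magnus}, the vector
$(\partial_ar)_a\in\Zp[[F_d]]^g$ is nonzero. Dividing it by the largest possible power $p^e$ and
reducing modulo $p$, we obtain a nonzero cycle $v_d\in\Lambda_d^g$.

\subsubsection{Descending the derived series}

For $k=d-1,\ldots,0$, we construct a nonzero cycle $v_k\in\Lambda_k^g$ from $v_{k+1}$. By
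Proposition~\ref{prop:detect}, there is a finite quotient $Q_k$ of $F_k$ such that the vector
$\theta(v_{k+1})$ is nonzero. Set $q_k\coloneqq|Q_k|$ and $\rho_k\coloneqq\rho_{Q_k}$, with its own
tuple of variables $t_{(k)}$. Let $v_k\,t_{(k)}^{\alpha_k}$ be the first term of $\theta(v_{k+1})$.

The constant term of $\theta(v_{k+1})$ is the image of the cycle $v_{k+1}$ in $\Lambda_k^g$, which
is zero. Hence
\begin{equation}\label{eq:alpha}
\alpha_k\neq0 .
\end{equation}
Now apply $\rho_k\otimes\id$ to the identity $\sum_av_{k+1,a}(x_a-1)=0$, where $\id$ is the
inclusion of $F_k$ in $\Lambda_k$. By Lemma~\ref{lem:first}, the coefficient of
$t_{(k)}^{\alpha_k}$ gives
\[
(\reg_{Q_k}\otimes\id)\Big(\sum_av_{k,a}(x_a-1)\Big)=0 .
\]
Each row of a matrix $(\reg_{Q_k}\otimes\id)(\psi)$ sums to $\psi$, so $v_k$ is a cycle.

Finally, fix $a$ with $v_{0,a}\neq0$, and set $\psi_k\coloneqq v_{k,a}$ for $0\leq k\leq d$.

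\subsubsection{A chain of determinants}

Let $\pi_k\coloneqq\rho_{k-1}\otimes\cdots\otimes\rho_0$. This is a representation of $F_k$ of
dimension $m_k\coloneqq q_0\cdots q_{k-1}$. Set $m\coloneqq m_d$ and
\[
P_k\coloneqq\big(\det\pi_k(\psi_k)\cdot\det\pi_k(J)\big)^{m/m_k}
\in\Fp[[t_{(0)},\ldots,t_{(k-1)}]] .
\]
Then $P_0$ is a nonzero constant. Since $\reg_{Q_k}$ is unitriangular in a suitable basis over
$\Fp$, we have
\[
\det(\reg_{Q_k}\otimes\pi_k)(\psi_k)=\big(\det\pi_k(\psi_k)\big)^{q_k},
\]
and likewise for $J$. Lemma~\ref{lem:first} therefore yields
\begin{equation}\label{eq:chainP}
P_{k+1}=P_k\,t_{(k)}^{m\alpha_k}+(\text{later terms in }t_{(k)}).
\end{equation}
In particular, all the $P_k$ are nonzero.

We claim that they are Laurent polynomials in the variables $z$. Consider the following matrix of
size $n+1$ over $\ZZ[\Gamma]$:
\[
\widetilde J\coloneqq
\begin{pmatrix}\partial R_i/\partial y_j&\partial R_i/\partial x_a\\
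\partial r/\partial y_j&\partial r/\partial x_a\end{pmatrix}.
\]
By \eqref{eq:chain}, column operations over $\Zp[[F]]$ replace its last column by
$(0,\ldots,0,\partial_ar)^{\mathsf T}$. Thus, before reduction modulo $p$,
\[
\det\pi_d(\widetilde J)=\det\pi_d(\partial_ar)\cdot\det\pi_d(J).
\]
The left-hand side is a Laurent polynomial with integer coefficients. The right-hand side is
divisible by $p^{em}$ as a power series, and hence also as a Laurent polynomial. So
\begin{equation}\label{eq:alex}
P_d=p^{-em}\det\pi_d(\widetilde J)\bmod p .
\end{equation}
The claim now follows from \eqref{eq:chainP}, by descending induction.

\subsubsection{The two estimates}

Let $\xi_0,\ldots,\xi_{d-1}$ be independent random short cocycles attached to $Q_0,\ldots,Q_{d-1}$.
By \eqref{eq:alpha} and \eqref{eq:chainP}, the polynomial $P_{k+1}$ has order at least $m$ in
$t_{(k)}$, and $P_k$ is one of its coefficients. Applying Lemma~\ref{lem:width} for each $k$,
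conditionally on $\xi_0,\ldots,\xi_{k-1}$, we obtain
\begin{equation}\label{eq:lower}
\EE\,h_{P_d}(\xi_0,\ldots,\xi_{d-1})\geq\frac{dm}{4}.
\end{equation}

For the upper bound, let $\Omega\coloneqq Q_0\times\cdots\times Q_{d-1}$, a set with $m$ elements.
Define a cocycle $\xi\colon\Gamma\to\ZZ^\Omega$ by
$\xi(\gamma)(\omega)\coloneqq\sum_k\xi_k(\gamma)(\omega_k)$. The rows of $\pi_d(\widetilde J)$ are
indexed by pairs $(w,\omega)$, with $w\in\{R_1,\ldots,R_n,r\}$ and $\omega\in\Omega$. Each monomial
in this row has weight $\xi(w')(\omega)$ for some prefix $w'$ of $w$. If
$w=s_1^{\pm1}\cdots s_b^{\pm1}$, the cocycle identity bounds this weight by
\[
\sum_{i=1}^b\big|\xi(s_i)(w_i^{-1}\omega)\big| ,
\]
where the $w_i$ are prefixes of $w$ that depend neither on $w'$ nor on $\omega$. Summing over the
rows and using \eqref{eq:alex}, we get
\[
h_{P_d}(\xi_0,\ldots,\xi_{d-1})\leq\sum_w\sum_{i=1}^{|w|}\sum_{\omega\in\Omega}|\xi(s_i)(\omega)| .
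\]
The $\xi_k$ are independent and centered. For each $s\in S$, we thus have
\[
\frac1m\sum_{\omega\in\Omega}\EE\,\xi(s)(\omega)^2
=\sum_{k<d}\frac1{q_k}\sum_{\omega_k\in Q_k}\EE\,\xi_k(s)(\omega_k)^2\leq dB^2 .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:upper}
\EE\,h_{P_d}(\xi_0,\ldots,\xi_{d-1})\leq\ell\,mB\sqrt d .
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we find $d\leq16\ell^2B^2$. This proves Part (i).
\qed

\section{Proof of Theorem~\ref{thm:main}: the lower central series}\label{sec:central}

By Part (i), $r-1$ is nonzero in $\Zp[[F_{D+1}]]$. We bound its order by induction on the derived
length. The induction produces elements that no longer come from words, so we first introduce a
substitute for word length.

\subsection{Heights}

Let $\Phi=\sum_i\Phi_iT^i$ be a matrix of power series over a field. Its \emph{McMillan degree}
$\delta(\Phi)$ is the rank of the block Hankel matrix $(\Phi_{i+j+1})_{i,j\geq0}$. It is also the
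least size of a constant matrix $A$ such that $\Phi=\Phi_0+TA'(1-TA)^{-1}A''$ for some constant
matrices $A'$ and $A''$. We recall its standard properties (see \cite{Kai80}).

\begin{itemize}
\item The degree of a sum, of a product, or of a block matrix is at most the sum of the degrees of
its constituents. If $\Phi_0$ is invertible, then $\delta(\Phi^{-1})=\delta(\Phi)$.
\item Submatrices and minors of $\Phi$ have degree at most $\delta(\Phi)$.
\item If $A$ is a constant $m\times m$ matrix, then $\delta(A\otimes\Phi)\leq m\,\delta(\Phi)$.
\item For a scalar rational function, $\delta$ is the usual degree.
\end{itemize}

Being a rank, $\delta$ is unchanged when $\Phi$ or $T$ is multiplied by a nonzero constant. For the
same reason, an upper bound on $\delta$ passes to coefficientwise limits over $\Qp$.

\begin{definition}
A \emph{family} on $F_k$ is a continuous homomorphism $\tau\colon F_k\to\GL_m(\Zp[[T]])$ such that
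$\delta(\tau)\coloneqq\sum_{s\in S}\delta(\tau(s))$ is finite. An element
$\varphi\in\Qp\otimes\Zp[[F_k]]$ has \emph{height at most $H$} if
$\delta(\tau(\varphi))\leq H\,\delta(\tau)$ for every family $\tau$ on $F_k$.
\end{definition}

For instance, $r-1$ has height at most $\ell$. By Lemma~\ref{lem:inject}, we may regard
$\Qp\otimes\Zp[[F_k]]$ as a subring of $U_k$.

Fix $k$, and let $\fa\coloneqq\fL^{(k)}/\fL^{(k+1)}$, an abelian ideal of $\fL/\fL^{(k+1)}$. Choose
an ordered homogeneous basis of $\fL/\fL^{(k+1)}$ that begins with a basis of $\fa$. Every element
of $U_{k+1}$ is uniquely a possibly infinite linear combination of Poincar\'e--Birkhoff--Witt
monomials
\[
\mu=u_1\cdots u_j\,\nu ,
\]
where the $u_i$ are basis elements of $\fa$ and $\nu$ is a monomial in the other basis elements. We
call $j$ the \emph{$\fa$-degree} of $\mu$, and we write $\deg\mu$ for its degree in the $X_a$. For
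$\varphi\neq0$, let $M(\varphi)$ be the least $\fa$-degree of a monomial of $\varphi$.

The projection $\pr\colon U_{k+1}\to U_k$ kills the monomials of positive $\fa$-degree, and it maps
the monomials $\nu$ to a topological basis of $U_k$. The map $\partial_a\colon U_{k+1}\to U_k$
kills the monomials of $\fa$-degree at least $2$, and
\begin{equation}\label{eq:dunu}
\partial_a(u\nu)=\varepsilon(\nu)\,\partial_au\qquad(u\in\fa).
\end{equation}

\subsection{A multiplicity estimate}

\begin{proposition}\label{prop:mult}
If $\varphi\in\Qp\otimes\Zp[[F_{k+1}]]$ is nonzero and has height at most $H$, then
$M(\varphi)\leq4\ell BH$.
\end{proposition}

\begin{proof}
Set $M\coloneqq M(\varphi)$. After scaling, $\varphi$ lies in $\Zp[[F_{k+1}]]$ and has a nonzero
reduction $\psi$ modulo $p$. Choose $Q$ as in Proposition~\ref{prop:detect}, and let
$\psi't^\alpha$ be the first term of $\theta(\psi)$. By Lemma~\ref{lem:rank}, there is a finite
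quotient $Q'$ of $F_k$ with $\rk_{Q'}\psi'>1/2$. Let $\rho\coloneqq\rho_Q\otimes\reg_{Q'}$, of
dimension $m$. By Lemma~\ref{lem:first}, the first coefficient of $\rho(\psi)$ has rank greater
than $m/2$. Hence $\rho(\varphi)$ has a nonzero minor $f\in\Zp[[t]]$ of size greater than $m/2$.

We claim that all entries of $\rho(\varphi)$ have order at least $M$ in $t$. For $j<M$, consider
\[
\Psi\coloneqq\int\bar\gamma\otimes\partial_{a_1}\gamma\otimes\cdots\otimes\partial_{a_j}\gamma
\;d\varphi\ \in\Zp[[F_k^{j+1}]] .
\]
Its image in $U_k^{\hat\otimes(j+1)}$ is obtained by applying
$\pr\otimes\partial_{a_1}\otimes\cdots\otimes\partial_{a_j}$ to the iterated coproduct of
$\varphi$. This map kills all terms of total $\fa$-degree greater than $j$, so $\Psi=0$ by
Lemma~\ref{lem:inject}. Now a Taylor coefficient of order less than $M$ of an entry of
$\rho(\gamma)$ is a locally constant function of $\bar\gamma$ times a polynomial of degree less
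than $M$ in the $\chi_i(\gamma)(\omega)$. By \eqref{eq:cocycle}, its integral against $\varphi$ is
a sum of values of linear forms at such elements $\Psi$. This proves the claim.

The lowest homogeneous part $f_0$ of $f$ thus has degree $e\geq Mm/2$. Apply Lemma~\ref{lem:SZ} to
the reduction modulo $p$ of a primitive scalar multiple of $f_0$. We obtain a cocycle
$\chi=\sum c_i\chi_i$ with $\|\chi\|^2\leq B^2q$ and $\deg_Tf_0(t+Tc)\geq e/2$. Choose
$b\in\ZZ^R$ such that $\deg_Tf_0(b+Tc)\geq e/2$.

For $j\geq1$, let $\tau_j$ be the family obtained from $\rho$ by setting
$z_i=(1+p^jb_i)(1+T)^{c_i}$. The matrices $\tau_j(s)$ are monomial, so
\[
\delta(\tau_j)\leq\frac mq\sum_{s\in S}\sum_{\omega\in Q}|\chi(s)(\omega)|\leq m\ell B .
\]
Let $f_j(T)$ be the corresponding specialization of $f$. It is a minor of $\tau_j(\varphi)$, whence
$\delta(f_j)\leq m\ell BH$. As $j\to\infty$, the series $p^{-je}f_j(p^jT)$ converges
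coefficientwise to $f_0(b+Tc)$. Therefore $Mm/4\leq e/2\leq m\ell BH$.
\end{proof}

\subsection{Passing to the previous layer}

We order the monomials of $U_{k+1}$ first by increasing $\fa$-degree, then by increasing degree,
then by decreasing number of factors, and finally lexicographically in their exponents. This is a
well-ordering. The product of two monomials is their commutative product plus later monomials.
Indeed, replacing two adjacent factors by their bracket preserves the degree and lowers the number
of factors, and it cannot lower the $\fa$-degree because $\fa$ is an abelian ideal. Hence first
terms multiply.

\begin{proposition}\label{prop:descent}
Let $\varphi\in\Qp\otimes\Zp[[F_{k+1}]]$ have height at most $H$, and let $\eta$ be either $\pr$ or
one of the $\partial_a$. Expanding the first factor in monomials, write
\[
\int\gamma\otimes\eta(\gamma)\;d\varphi=\sum_\mu\mu\otimes\varphi_\mu,
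\qquad\varphi_\mu\in\Qp\otimes\Zp[[F_k]] .
\]
If $\mu_0$ is the first monomial with $\varphi_{\mu_0}\neq0$, then $\varphi_{\mu_0}$ has height at
most $\ell^3H$.
\end{proposition}

\begin{proof}
The coefficient of $\mu$ in $\gamma$ is a continuous, hence bounded, function of $\gamma$. So
$\varphi_\mu$ does belong to $\Qp\otimes\Zp[[F_k]]$. Let $\tau$ be a family on $F_k$, and consider
the representation of $F_{k+1}$ given by
\[
\hat\tau(\gamma)\coloneqq
\begin{pmatrix}\tau(\bar\gamma)&\tau(\partial_a\gamma)\\0&1\end{pmatrix},
\]
where $a$ is arbitrary if $\eta=\pr$. By \eqref{eq:chain}, the column $(\partial_ay_j)_j$ equals
$-J^{-1}(\partial R_i/\partial x_a)_i$. The entries of $J$ and of the last column consist, in all,
of at most $\ell$ signed words of length at most $\ell$. Hence
$\delta(\tau(\partial_ay_j))\leq\ell^2\delta(\tau)$ for each $j$, and
\[
\delta(\hat\tau)\leq(1+n\ell^2)\,\delta(\tau)\leq\ell^3\delta(\tau).
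\]

Let $\mathfrak n$ be the quotient of $\fL/\fL^{(k+1)}$ by its part of degree greater than
$1+\deg\mu_0$, and let $V$ be the completed enveloping algebra of this finite-dimensional Lie
algebra. The associated graded ring of $V$ is a Noetherian domain. So $V$ is a Noetherian domain
too, and it has a skew field of fractions. The monomials that survive in $V$ form a topological
basis, they include $\mu_0$, and first terms still multiply.

Let $\sigma_j$ be the action of $V$, by left multiplication, on its quotient by the terms of degree
greater than $j$. Let $e_j$ be the dimension of this quotient. As $F_{k+1}$ is compact, it
preserves a $\Zp$-lattice there. Thus $\sigma_j\otimes\hat\tau$ is a family on $F_{k+1}$, of degree
at most $e_j\ell^3\delta(\tau)$. One of the blocks of $(\sigma_j\otimes\hat\tau)(\varphi)$ is
$\sum_\mu\sigma_j(\mu)\otimes\tau(\varphi_\mu)$, so that
\begin{equation}\label{eq:hankel}
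\delta\Big(\sum_\mu\sigma_j(\mu)\otimes\tau(\varphi_\mu)\Big)\leq e_j\,\ell^3H\,\delta(\tau).
\end{equation}

Take any invertible submatrix $\Theta_{\mu_0}$ of the Hankel matrix of $\tau(\varphi_{\mu_0})$, say
of size $b$. Let $\Theta_\mu$ be the submatrix in the same position for $\tau(\varphi_\mu)$, and
set $\Theta\coloneqq\sum_\mu\mu\,\Theta_\mu$, a $b\times b$ matrix over $V$. Its first coefficient
is invertible, so $\Theta$ is injective on $V^b$. It is therefore invertible over the field of
fractions, and $\Theta'\Theta=f\cdot 1$ for some matrix $\Theta'$ over $V$ and some nonzero
$f\in V$. It follows that $\sigma_j(\Theta)$ has rank at least $b\,e_{j-\ord f}$.

On the other hand, $\sigma_j(\Theta)$ is a submatrix of the Hankel matrix whose rank is bounded in
\eqref{eq:hankel}. Since $e_j$ is asymptotic to a constant times $j^{\dim\mathfrak n}$, letting
$j\to\infty$ gives $b\leq\ell^3H\delta(\tau)$, as required.
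\end{proof}

\subsection{Proof of Part (ii)}

Let $N_k(H)$ be the supremum of $\ord\varphi$ over the nonzero elements
$\varphi\in\Qp\otimes\Zp[[F_k]]$ of height at most $H$. Clearly $N_0(H)=0$. We claim that
\begin{equation}\label{eq:rec}
N_{k+1}(H)+1\leq(4\ell BH+1)\big(N_k(\ell^3H)+1\big).
\end{equation}

Set $N'\coloneqq N_k(\ell^3H)$, and let $\varphi=\sum_\mu c_\mu\mu$ be a nonzero element of
$\Qp\otimes\Zp[[F_{k+1}]]$ of height at most $H$. Let $M\coloneqq M(\varphi)$. Write the part of
$\varphi$ of $\fa$-degree $M$ as $\sum_{\zeta}\zeta\,\psi_\zeta$, where $\zeta$ runs over the
products of $M$ basis elements of $\fa$, and $\psi_\zeta$ is a combination of the monomials $\nu$.
Let $n_0$ be the least degree of a monomial in this part, and let $d_0$ be the least degree of a
$\zeta$ with $\psi_\zeta\neq0$. Then $\ord\varphi\leq n_0$. In Proposition~\ref{prop:descent}, the
integral equals $(\id\otimes\eta)\Delta\varphi$, where the coproduct $\Delta$ distributes the
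factors of a monomial between the two sides in all possible ways.

First take $\eta=\pr$. All the factors from $\fa$ must go to the left. The first monomial on the
left is then some $\zeta$ of degree $d_0$, and its coefficient is $\pr(\psi_\zeta)$. By
Proposition~\ref{prop:descent}, this coefficient has order at most $N'$. Hence
\begin{equation}\label{eq:n0}
n_0\leq d_0+N' .
\end{equation}

Next suppose that $M\geq1$, and take $\eta=\partial_a$. All the monomials on the left have
$\fa$-degree at least $M-1$. By \eqref{eq:dunu}, the coefficient of a monomial $\mu$ of
$\fa$-degree $M-1$ is $\partial_aw_\mu$, where
\[
w_\mu\coloneqq\sum_u m(u,\mu)\,c_{u\mu}\,u .
\]
Here $u$ runs over the basis of $\fa$, and $m(u,\mu)\geq1$ is the exponent of $u$ in the monomial
$u\mu$. As the characteristic is zero, $w_\mu\neq0$ if and only if some $c_{u\mu}$ is nonzero.

Let $\mu_0$ be the first monomial with $w_{\mu_0}\neq0$. The Lie algebra analogue of
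\eqref{eq:magnus} (see \cite[Section~VII.3]{HS97}), applied to the lowest homogeneous part of
$w_{\mu_0}$, gives an index $a$ such that $\partial_aw_{\mu_0}\neq0$ in $U_k$. By
Proposition~\ref{prop:descent} for this $a$, we have $\ord\partial_aw_{\mu_0}\leq N'$, and so
$\ord w_{\mu_0}\leq N'+1$. Thus $c_{u\mu_0}\neq0$ for some $u$ of degree at most $N'+1$, which
forces $\deg\mu_0\geq n_0-N'-1$.

Now consider a monomial of $\varphi$ of $\fa$-degree $M$ and of degree $n_0$. Write it as $u\mu$,
where $u$ is any one of its factors from $\fa$. Then $w_\mu\neq0$, so
$n_0-\deg u=\deg\mu\geq\deg\mu_0$. Each of these $M$ factors therefore has degree at most $N'+1$,
and
\begin{equation}\label{eq:d0}
d_0\leq M(N'+1).
\end{equation}
This also holds when $M=0$. Together with \eqref{eq:n0} and Proposition~\ref{prop:mult}, it proves
\eqref{eq:rec}.

Finally, $r-1$ is nonzero in $\Zp[[F_{D+1}]]$ and has height at most $\ell$. Iterating
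\eqref{eq:rec}, we find that its order in $U_{D+1}$ is less than
\[
\prod_{j=0}^{D}\big(4B\ell^{3j+2}+1\big)\leq N .
\]
Its order in $\Qp\langle\langle X_1,\ldots,X_g\rangle\rangle$ is no larger. This order is the same
for the substitutions $x_a\mapsto\exp X_a$ and $x_a\mapsto1+X_a$, and it would be at least $N$ if
$r$ belonged to $\gamma_NF$. The proof of Theorem~\ref{thm:main} is complete. \qed

\section{Milnor invariants}\label{sec:links}

We recall how the invariants are read from a diagram \cite{Mi57}. Number the arcs of the $i$-th
component consecutively as $a_{i,1},\ldots,a_{i,e_i}$, and set $x_i\coloneqq a_{i,1}$. The
Wirtinger relations are
\[
a_{i,j+1}=b_{i,j}^{-1}\,a_{i,j}\,b_{i,j},
\]
where $b_{i,j}$ is the overpassing arc or its inverse, and $j$ is taken modulo $e_i$. The preferred
longitude is the word $\lambda_i\coloneqq b_{i,1}\cdots b_{i,e_i}\,x_i^{-w_i}$, where $w_i$ is the
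writhe of the component. A component with no undercrossing has one arc, no relation, and
$\lambda_i=1$.

Using only the relations with $j<e_i$, one expresses all arcs in terms of the $x_i$ modulo any
given term of the lower central series. The integer $\mu(i_1\cdots i_k\,i)$ is the coefficient of
$X_{i_1}\cdots X_{i_k}$ in the resulting Magnus expansion of $\lambda_i$. The invariant
$\bar\mu(i_1\cdots i_k\,i)$ is its residue modulo the greatest common divisor of certain such
integers of smaller length. In particular, a nonzero $\mu$ of least length is a nonzero invariant.

\begin{proof}[Proof of Theorem~\ref{thm:links}]
A component that meets no crossing contributes a generator that occurs in no relation and in no
longitude. We may delete all such components, after which there are at most $2c$ arcs.

Let $\Gamma$ be generated by the arcs, subject to the relations with $j<e_i$. The exponent sums of
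the generators $a_{i,j}$ with $j\geq2$ form a unitriangular matrix, so this presentation is
$2$-regular. The integers $\mu(\cdots i)$ are the coefficients of the Magnus expansion of the image
of $\lambda_i$ in $F$. If they are not all zero, Theorem~\ref{thm:main} applies to $r=\lambda_i$,
with $p=2$ and $\ell\leq2c+2c+4c=8c$. It provides a nonzero $\mu$ of length at most $N$, where
$\log N=O(2^{72c})$. Hence some Milnor invariant of length at most $N$ is nonzero.
\end{proof}

\section{Finitely presented groups and algorithmic consequences}\label{sec:groups}

The \emph{length} of a finite presentation is the number of generators plus the total length of the
relators. We write $\phi_j(G)$ for the rank of the abelian group $\gamma_jG/\gamma_{j+1}G$.

\begin{theorem}\label{thm:groups}
There is an absolute constant $C$ with the following property. Let $G$ have a presentation of
length $\ell$, and let $E$ be the free group of rank $\phi_1(G)$. If $\phi_j(G)=\phi_j(E)$ for all
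$j\leq2^{2^{C\ell}}$, then the Malcev completion of $G$ is free, and $\phi_j(G)=\phi_j(E)$ for all
$j$.
\end{theorem}

\begin{proof}
Choose a nonsingular submatrix of maximal size in the matrix of exponent sums. It selects relators
$R_1,\ldots,R_n$ and generators $y_1,\ldots,y_n$. Call the other generators $x_1,\ldots,x_g$, so
that $g=\phi_1(G)$. The determinant of the submatrix is at most $2^\ell$ in absolute value. It is
therefore prime to one of the first $\ell+1$ primes, say $p$, and $p\leq2^{\ell+1}$. Keeping only
the relators $R_i$, we obtain a $p$-regular presentation of a group $\Gamma$.

Set $x_a=\exp X_a$. The equations $R_i=1$ determine the $y_j$ uniquely, degree by degree, as
noncommutative power series with constant term $1$. This holds over $\QQ$ as well as over $\Qp$. So
a word has the same expansion in the Malcev completion of $\Gamma$, which is free on the $x_a$, as
in $F$.

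The Malcev Lie algebra of $G$ is the quotient of the completed free Lie algebra on the $X_a$ by the
closed ideal generated by the series $\log r$, where $r$ runs over the discarded relators. Its
associated graded Lie algebra is $\bigoplus_j(\gamma_jG/\gamma_{j+1}G)\otimes\QQ$
\cite[Appendix~A]{Qu69}. If all the $\log r$ vanish, the conclusion holds. Otherwise
$\phi_j(G)<\phi_j(E)$, where $j$ is the least of their orders. By Theorem~\ref{thm:main}, this $j$
satisfies $\log j=O(2^{13\ell})$.
\end{proof}

\begin{theorem}\label{thm:algo}
Each of the following properties can be decided in time $2^{2^{2^{O(\ell)}}}$, where $\ell$ is the
size of the input:
\begin{enumerate}
\item[(i)] all Milnor invariants of a link, given by a diagram, vanish;
\item[(ii)] the Malcev completion of a finitely presented group is free;
\item[(iii)] for a fixed prime $p$, the pro-$p$ completion of a finitely presented group is free.
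\end{enumerate}
\end{theorem}

\begin{proof}
In the first two cases, the previous proofs reduce the question to the triviality in $F$ of at most
$\ell$ words, for a $p$-regular presentation of length $O(\ell)$. In the third case, choose a
submatrix of maximal size among those that are invertible modulo $p$. The $x_a$ then form a minimal
generating set of the pro-$p$ completion. Since finitely generated pro-$p$ groups are Hopfian, this
completion is free if and only if the discarded relators are trivial in $F$.

By Theorem~\ref{thm:main}, it suffices to compute the Magnus expansions of these words below degree
$N=2^{2^{O(\ell)}}$. We solve the equations $R_i=1$ over $\QQ$, one degree at a time. Each series
has $\ell^{O(N)}$ coefficients, each of bit size at most $\ell^{O(N)}$. The total cost is
$\ell^{O(N)}$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:B}, the first algorithm also decides whether a link is concordant to a sublink
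of a homology boundary link.
\end{remark}

\end{document}
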